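\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{lemma}{LEMMA}
\newtheorem{proposition}[lemma]{PROPOSITION}
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{theorem}[lemma]{THEOREM}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\und}{\quad\mbox{ and }\quad}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\renewcommand{\S}{\mathcal S}
\renewcommand{\P}{\mathcal P}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\vx}{\ve_x}
\newcommand{\vc}{{V^c}}

\title{Extreme Jensen measures: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elementary proof is given for the theorem of Hansen and Netuka which, for a large
class of harmonic spaces, identifies the extreme Jensen measures for a point as the
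Dirac measure and the harmonic measures of relatively compact finely open sets. It
requires one application of the Hahn--Banach theorem and basic properties of reduced
functions. No previous description of extreme representing measures is used. The
applications to elliptic spaces and to transient spaces both follow from one pasting
lemma, without Runge approximation.
\end{abstract}

The study of extreme Jensen measures for open sets in $\mathbb R^d$ was begun by Cole
and Ransford \cite{CR}, and Roy \cite{roy} characterized these measures in terms of
finely harmonic measures. Hansen and Netuka \cite[Theorem 2]{HN} obtained such a
characterization for every $\P$-harmonic space $Y$ in which each Jensen measure for the
given point~$x$ is already a Jensen measure with respect to a relatively compact open
set: apart from $\vx$, the extreme Jensen measures are the swept measures $\vx^\vc$,
where $V$ is a relatively compact finely open $K_\sigma$-set containing $x$. They
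verified the hypothesis for elliptic spaces and for spaces having an approximation
property or a transience property.

Their proof is a short deduction from substantial results. It rests on
\cite[VII.9.5]{BH}, where the extreme representing measures for certain cones of
superharmonic functions are determined by means of the essential base. That theorem
refines Mokobodzki's description of the extreme representing measures for the cone of
potentials (\cite{moko}, \cite[VI.12]{BH}; for a probabilistic approach see
\cite{fitz}). The elliptic case depends, in addition, on the approximation theorem
\cite[Theorem 6.1]{BH-II}. The later papers \cite{HN-reduced,HN-nearly} quote this
approximation theorem and Mokobodzki's theorem, respectively.

The aim of the present note is a proof, in the same generality, which uses none of these
results (Theorem \ref{main}, with the applications in Corollary \ref{ap} and Theorem
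\ref{transient}). Semipolar sets, Choquet theory, and formulas for iterated balayage do
not occur either. The idea is the following. Let $p$ be a strict potential and let $\mu$
be an extreme measure. By the Hahn--Banach theorem, $p$ is close in $L^1(\mu)$ to a
difference of two superharmonic functions for which Jensen's inequality is almost an
equality. Reducing such differences we get superharmonic functions $w\le p$ such that
$w=p$ $\mu$-a.e.\ and $w(x)$ is close to $\mu(p)$. The set $V$ is the union of a sequence
of the sets $\{w<p\}$.

The individual devices are old. Lemma \ref{HB} adapts the argument behind the
$L^1$-density criterion for extreme measures due to Naimark and Douglas (see
\cite{douglas}). Lemma \ref{riesz} is a local form of the decomposition property on which
Mokobodzki's theory of cones of potentials is based. Lemmas \ref{face} and \ref{paste}
use the pasting familiar from Herv\'e's extension theorem (see \cite[Section 2.3]{CC})
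and from work on superharmonic extension and approximation (cf.\ \cite{gardiner,GGG}).
Propositions \ref{necessary} and \ref{sufficient} are versions of the two halves of
Mokobodzki's theorem. What is offered here is the short route through these steps.

\medskip
As in \cite{HN}, let $Y$ be a $\P$-harmonic Bauer space (with countable base; $Y$ may be
compact). The letters $U$, $W$, $G$ always stand for open sets. We write
$A\subset\subset U$ if $\ov A$ is a compact subset of $U$, and call $A$ bounded if
$A\subset\subset Y$. By $\C(E)$ we denote the continuous real functions on $E$, by
$\K(Y)$ the functions in $\C(Y)$ with compact support, by $\S(U)$ the superharmonic
functions on $U$, and by $\P$ the continuous real potentials on $Y$. For functions
$f\ge 0$ having a majorant in $\S^+(Y)$ and for $A\subset Y$, let
$$
   R_f:=\inf\{w\in\S^+(Y)\colon w\ge f\} \und R_f^A:=R_{1_Af}.
$$
The fine topology is the coarsest topology for which all functions in $\S^+(Y)$ are
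continuous. The space $Y$ is locally connected, superharmonicity is a local property,
and $\S(U)$ is a min-stable convex cone. Beyond this, only the following textbook facts
will be used (see \cite[Sections 2.1--2.3]{CC} for (F1)--(F4) and \cite[VI.2]{BH} for
(F5)).

\begin{description}
\item[(F1)] If $u\in\S(U)$, $t\in\C(U)$, $t\le u$, and $t$ is superharmonic on
$\{t<u\}$, then $t\in\S(U)$. If $w\in\S(Y)$ and $w\ge0$ outside a compact set, then
$w\ge 0$.

\item[(F2)] Each function in $\S(U)$ is the supremum of an increasing sequence in
$\S(U)\cap\C(U)$, and each function in $\S^+(Y)$ is the supremum of an increasing
sequence in $\P$. The supremum of an increasing sequence in $\P$ which has a majorant
in $\P$ belongs to $\S^+(Y)$.

\item[(F3)] If $f\in\C(Y)$ and $0\le f\le q$ for some $q\in\P$, then $R_f\in\P$, and
$R_f$ is harmonic on $\{R_f>f\}$ and on $Y\setminus\supp f$.

\item[(F4)] If $f\in\K(Y)$ and $q\in\P$, $q>0$, then $f-q\le q_1-q_2\le f$ for suitable
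$q_1,q_2\in\P$.

\item[(F5)] If $A\subset Y$ and $x\in Y\setminus A$, then the swept measure $\vx^A$
satisfies $\vx^A(w)=R_w^A(x)$ for all $w\in\S^+(Y)$.
\end{description}

We fix a \emph{strict} potential $p\in\P$. This means that $p>0$ and that, for (positive
Radon) measures $\mu$ and $\nu$ on $Y$,
\begin{equation}\label{strict}
  \mu(q)\le\nu(q)<\infty \mbox{ for all } q\in\P, \quad \mu(p)=\nu(p)
  \qquad\Longrightarrow\qquad \mu=\nu .
\end{equation}
(By (F4), there is a sequence $(p_n)$ in $\P$ which separates such measures. Any locally
uniformly convergent sum $\sum c_np_n$ with $c_n>0$ will do.) Comparing harmonic measures
with Dirac measures we see that there is no nonempty open set on which $p$ is harmonic.

We also fix a point $x\in Y$. If $E$ is a closed set containing $x$ and
$\F\subset\C(E)$ is a convex cone, then $M_x(\F)$ is the convex set of all measures $\mu$
carried by $E$ which satisfy $\mu(f^-)<\infty$ and $\mu(f)\le f(x)$ for all $f\in\F$. For
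$U$ containing $x$, the set $J_x(U)$ of \emph{Jensen measures} consists of all measures
$\mu$ with compact support in $U$ such that $\mu(u)\le u(x)$ for all $u\in\S(U)$.
Further, let
$$
   S(U):=\{u\in\C(\ov U)\colon u|_U\in\S(U)\}.
$$
By (F2), continuous functions $u$ suffice in the definition of $J_x(U)$, and
$\mu(w)\le w(x)$ whenever $\mu\in M_x(\P)$ and $w\in\S^+(Y)$. Both remarks will be used
without comment. In particular,
\begin{equation}\label{incl}
   J_x(U)\subset M_x(S(U))\subset J_x(Y)\subset M_x(\P)
   \qquad (x\in U\subset\subset Y).
\end{equation}

We start with the essential part, the construction of $V$. Until the end of the proof of
Proposition \ref{necessary}, let $U$ be any open neighborhood of $x$, let $\mu$ be an
\emph{extreme point of $M_x(S(U))$ having compact support}, and let
$$
   D(u):=u(x)-\mu(u), \qquad u\in\C(\ov U).
$$
So $D$ is linear and $D\ge0$ on $S(U)$. Functions in $\P$ are regarded as elements of
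$S(U)$ by restriction; hence $\mu\in M_x(\P)$.

\begin{lemma}\label{HB}
For every $\delta>0$, there are $u,v\in S(U)$ such that
$$
   v-u\le p \mbox{ on }\ov U \und D(v)+\mu\bigl(p-(v-u)\bigr)<\delta .
$$
\end{lemma}

\begin{proof}
The formula
$$
   \|g\|:=\inf\bigl\{D(u)+D(v)+\mu(|g-(v-u)|)\colon u,v\in S(U)\bigr\}
$$
defines a seminorm on $\C(\ov U)$. By the Hahn--Banach theorem, there is a linear form
$\sigma$ such that $|\sigma|\le\|\cdot\|$ and $\sigma(p)=\|p\|$. Since
$\|g\|\le\mu(|g|)$, there is a Borel function $\theta$ such that $|\theta|\le1$ and
$\sigma(g)=\mu(\theta g)$ for all $g\in\C(\ov U)$. Since $\|v\|\le D(v)$ for
$v\in S(U)$, both measures $(1\pm\theta)\mu$ belong to $M_x(S(U))$. But $\mu$ is extreme.
So $\theta\mu=0$, and hence $\|p\|=0$.

Thus $D(v_0)+\mu(|g|)<\delta$ for some $u,v_0\in S(U)$ and $g:=p-(v_0-u)$. The function
$v:=\min(v_0,u+p)=v_0-g^-$ belongs to $S(U)$, and we have $p-(v-u)=g^+$ and
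$D(v)\le D(v_0)+\mu(g^-)$.
\end{proof}

\begin{lemma}\label{riesz}
Let $f\in\C(Y)$, $0\le f\le p$, and suppose that $f=v-u$ on $\ov U$, where
$u,v\in S(U)$. Then $D(R_f)\le D(v)$.
\end{lemma}

\begin{proof}
By (F3), the function $t:=v-R_f\le u$ is continuous on $\ov U$ and superharmonic on
$U\cap\{R_f>f\}=U\cap\{t<u\}$. Hence $t\in S(U)$, by (F1), and $D(t)\ge0$.
\end{proof}

\begin{proposition}\label{necessary}
If $\mu\ne\vx$, then $\mu=\vx^\vc$ for some finely open $K_\sigma$-set $V$ with
$x\in V\subset\ov U$.
\end{proposition}

\begin{proof}
Let $\delta>0$. We claim that there is a function $w_\delta\in\S^+(Y)$, $w_\delta\le p$,
such that
\begin{equation}\label{w}
   w_\delta=p\ \ \mu\mbox{-a.e.},\qquad w_\delta=p \mbox{ on } Y\setminus\ov U,
   \qquad w_\delta(x)\le\mu(p)+\delta .
\end{equation}
We write $Y\setminus\ov U$ as a union of closed sets $E_n$, $n\ge1$, and define
potentials $0=q_0\le q_1\le\dots\le p$ in $\P$ as follows. Given $q_{n-1}$, we take $u,v$
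from Lemma \ref{HB} with $2^{-n}\delta$ in place of $\delta$. By Tietze's theorem, there
is $g\in\C(Y)$ such that $g\le p$, $g=v-u$ on $\ov U$, and $g=p$ on $E_n$. Let
$$
   f:=\max(q_{n-1},g) \und q_n:=R_f .
$$
Then $g\le q_n\le p$ and, on $\ov U$, we have $f=(q_{n-1}+v)-\min(v,q_{n-1}+u)$. So, by
Lemma \ref{riesz} and the choice of $u,v$,
$$
   \mu(p-q_n)<2^{-n}\delta,\qquad q_n=p\mbox{ on }E_n,\qquad
   D(q_n)\le D(q_{n-1})+2^{-n}\delta .
$$
In particular, $q_n(x)=\mu(q_n)+D(q_n)\le\mu(p)+\delta$ for all $n$. Hence
$w_\delta:=\sup_n q_n$ satisfies (\ref{w}).

Now let
$$
   V:=\bigcup\nolimits_{k\in\nat}\{w_{1/k}<p\}.
$$
This set is finely open. It is a $K_\sigma$-set, being the union of the closed sets
$\{w_{1/k}\le p-1/j\}$, $j,k\in\nat$. By (\ref{strict}), $\mu(p)<p(x)$. So (\ref{w})
and (F5) show that
$$
   \mu(V)=0,\qquad x\in V\subset\ov U,\qquad
   \vx^\vc(p)\le\inf\nolimits_k w_{1/k}(x)\le\mu(p).
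$$
On the other hand, let $q\in\P$. If $w\in\S^+(Y)$ and $w\ge q$ on $\vc$, then
$\mu(q)\le\mu(w)\le w(x)$, since $\mu(V)=0$. Therefore $\mu(q)\le\vx^\vc(q)$. By
(\ref{strict}), $\mu=\vx^\vc$.
\end{proof}

For the converse, we have to recognize Jensen measures among the measures in $M_x(\P)$.
For $x\in U\subset\subset Y$, let
$$
   F_x(U):=\{\mu\in M_x(\P)\colon \mu(q)=q(x)
   \mbox{ for all $q\in\P$ which are harmonic on }U\}.
$$
Evidently, $F_x(U)$ is a face of $M_x(\P)$ which contains $J_x(U)$ and is closed for the
topology of pointwise convergence on $\P$.

\begin{lemma}\label{face}
If $x\in U\subset\subset W$, then $F_x(U)\subset J_x(W)$.
\end{lemma}

\begin{proof}
Let $\mu\in F_x(U)$. It is enough to prove that
\begin{equation}\label{local}
   \mu(f)\le u(x),\quad\mbox{whenever } \ov U\subset G,\ u\in\S(G),\ f\in\K(Y),\
   f\le u\mbox{ on }G.
\end{equation}
Indeed, the choice $u=0$, $G=Y\setminus\supp f$ then yields $\supp\mu\subset\ov U$. And,
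given $u\in\S(W)\cap\C(W)$, we obtain $\mu(u)\le u(x)$ taking $f=u$ on a small
neighborhood $G$ of $\ov U$.

To prove (\ref{local}), let $\delta>0$ and choose $q_1,q_2\in\P$ with
$f-\delta p\le q_1-q_2\le f$. Let $\psi\colon Y\to[0,1]$ be continuous, $\psi=0$ on $U$,
and $\psi=1$ outside a compact set $L\subset G$. The potential $q:=R_{\psi q_2}$ is
harmonic on $U$, and $q\le q_2$ with equality outside $L$. So $u+q\ge q_1$ on
$G\setminus L$, and we may define
$$
   w:=\min(u+q,q_1)\mbox{ on }G,\qquad w:=q_1\mbox{ on }Y\setminus L.
$$
Then $w\in\S^+(Y)$, by (F1), and $w-q\ge q_1-q_2\ge f-\delta p$. Thus
$$
   \mu(f)-\delta p(x)\le\mu(w)-\mu(q)\le w(x)-q(x)\le u(x).
$$
Letting $\delta\to0$ we get (\ref{local}).
\end{proof}

\begin{proposition}\label{sufficient}
Let $x\in V\subset Y$. Then $\vx$ and $\vx^\vc$ are extreme points of $M_x(\P)$. If $V$
is bounded, then $\vx^\vc\in J_x(Y)$.
\end{proposition}

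\begin{proof}
The measure $\vx$ is extreme, since $c\vx\in M_x(\P)$ only if $c\le1$. By (F5),
$\nu:=\vx^\vc\in M_x(\P)$. Suppose that $2\nu=\mu_1+\mu_2$ with $\mu_i\in M_x(\P)$. Let
$q\in\P$ and $w\in\S^+(Y)$, $w\ge q$ on $\vc$. By (F5), $\nu(\min(w,q))=\nu(q)$. So the
inequality $w\ge q$ holds $\nu$-a.e., hence $\mu_i$-a.e., and
$\mu_i(q)\le\mu_i(w)\le w(x)$. Taking the infimum over $w$ we get $\mu_i(q)\le\nu(q)$,
$i=1,2$. Since $\mu_1+\mu_2=2\nu$, these are equalities, and $\mu_1=\mu_2=\nu$.

Now assume that $V\subset\subset U\subset\subset Y$ and that $q$ is harmonic on $U$. For
$w$ as before, $\min(w-q,0)$ is superharmonic on $U$ and vanishes outside $\ov V$. By
(F1), it vanishes identically, so that $w(x)\ge q(x)$. Hence $\nu(q)=q(x)$. Thus
$\nu\in F_x(U)\subset J_x(Y)$.
\end{proof}

We arrive at \cite[Theorem 2]{HN}.

\begin{theorem}\label{main}
Assume that
\begin{equation}\label{union}
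   J_x(Y)=\bigcup_{x\in U\subset\subset Y}J_x(U).
\end{equation}
Then $J_x(Y)$ is the union of the closed faces $F_x(U)$ of $M_x(\P)$, and
\begin{eqnarray}
   \ext J_x(Y)&=&\bigcup_{x\in U\subset\subset Y}\ext M_x(S(U))\label{first}\\
   &=&\{\vx\}\cup\{\vx^\vc\colon x\in V\subset\subset Y,\
        V\mbox{ \rm finely open $K_\sigma$-set}\}.\label{second}
\end{eqnarray}
\end{theorem}

\begin{proof}
The first statement holds, since $J_x(U)\subset F_x(U)\subset J_x(Y)$. By (\ref{union})
and (\ref{incl}), an extreme point of $J_x(Y)$ lies in one of the convex subsets
$M_x(S(U))$, $x\in U\subset\subset Y$, and hence is an extreme point of this subset. By
Proposition \ref{necessary}, the union in (\ref{first}) is contained in the set
(\ref{second}). By Proposition \ref{sufficient}, the latter is contained in
$J_x(Y)\cap\ext M_x(\P)$, which is a subset of $\ext J_x(Y)$.
\end{proof}

Let us turn to the conditions which, according to \cite{HN}, guarantee (\ref{union}). The
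first one is the approximation property:
\begin{description}
\item[(AP)] Each compact set $K$ has a bounded open neighborhood $U$ such that all
functions in $\S(U)\cap\C(U)$ are, on $K$, uniform limits of functions in
$\S(Y)\cap\C(Y)$.
\end{description}
In the two cases considered below, no approximation is necessary: the functions can be
extended from $K$, by means of the following observation.

\begin{lemma}\label{paste}
Let $K\subset L$ be compact subsets of $U\cap W$. Suppose that $b\in\S(W)\cap\C(W)$
satisfies $b=0$ on $K$ and $b<0$ on $W\setminus L$. Then, for every
$u\in\S(U)\cap\C(U)$, there are $v\in\S(W)\cap\C(W)$ and $a,c>0$ such that $v=u$ on $K$
and $v=ap+cb$ outside a compact subset of $W$.
\end{lemma}

\begin{proof}
Let $L\subset G\subset\subset U\cap W$. We choose $a>0$ such that $ap\ge u$ on $K$, and
then $c>0$ such that $ap+cb<u$ on the compact set $\partial G$, and hence on a
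neighborhood of $\partial G$. It remains to define $v:=\min(u,ap+cb)$ on $G$ and
$v:=ap+cb$ on $W\setminus G$.
\end{proof}

The space $Y$ is elliptic if, on every domain, a superharmonic function $s\ge0$ is either
strictly positive or identically zero.

\begin{proposition}\label{elliptic}
Let $Y$ be elliptic. Then each compact set $K$ has a bounded open neighborhood $U$ such
that every $u\in\S(U)\cap\C(U)$ coincides on $K$ with a function in $\S(Y)\cap\C(Y)$. In
particular, $Y$ satisfies {\rm(AP)}.
\end{proposition}

\begin{proof}
Treating the finitely many components of $Y$ which meet $K$ separately (and extending by
$0$ to the others), we may assume that $Y$ is connected and $K\ne\emptyset$. Then the
union of a compact set $L\ne\emptyset$ and all bounded components of $Y\setminus L$ is
compact. Indeed, it is closed, and if $L\subset G\subset\subset Y$, then every component
of $Y\setminus L$ meets $G$, only finitely many meet $\partial G$, and the others lie in
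$G$. So there are compact sets $K_n\uparrow Y$ such that $K_1=K$, $K_n$ is contained in
the interior of $K_{n+1}$, and all components of $Y\setminus K_{n+1}$ are unbounded,
$n\ge1$.

Let $n\ge1$ and let $W$ be a bounded open neighborhood of $K_{n+2}$. We take continuous
functions $\vp,\psi\colon Y\to[0,1]$ such that $\vp=1$ on $K_n$,
$\supp\vp\subset K_{n+1}$, $\psi=0$ on $W$, and $\psi=1$ outside a compact set. Let
$$
   q:=R_{\psi p}\und b:=R_{\vp q}-q .
$$
Then $b\le0$ and $b=0$ on $K_n$. By (F3), $b$ is continuous, $b$ is superharmonic on $W$,
and $-b$ is superharmonic on $Y\setminus K_{n+1}$. If $C$ is a component of
$Y\setminus K_{n+1}$, then $R_{\vp q}$ is harmonic on $C$, whereas $q$ is not, since
$q=p$ outside a compact set and $C$ is unbounded. So $b$ does not vanish identically on
$C$, and $b<0$ on $C$, by ellipticity. Thus, by Lemma \ref{paste}, every continuous
superharmonic function $u_n$ on a neighborhood of $K_{n+1}$ coincides on $K_n$ with a
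continuous superharmonic function $u_{n+1}$ on a neighborhood of $K_{n+2}$.

Now let $U$ be a bounded open neighborhood of $K_2$ and start with
$u_1:=u\in\S(U)\cap\C(U)$. Then $u_m=u_n$ on $K_n$ for all $m\ge n$. Hence
$\lim u_n\in\S(Y)\cap\C(Y)$, and this limit is equal to $u$ on $K$.
\end{proof}

\begin{corollary}\label{ap}
If $Y$ satisfies {\rm(AP)}, in particular, if $Y$ is elliptic, then {\rm(\ref{union})},
{\rm(\ref{first})}, and {\rm(\ref{second})} hold.
\end{corollary}

\begin{proof}
We argue as in \cite[Corollary 4]{HN}. Given $\mu\in J_x(Y)$, let $U$ be the neighborhood
provided by (AP) for $K:=\{x\}\cup\supp\mu$. The inequality $\mu(u)\le u(x)$ is preserved
under uniform convergence on $K$. So $\mu\in J_x(U)$, and Theorem \ref{main} applies.
\end{proof}

The second condition is the transience property:
\begin{description}
\item[(GTP)] For some harmonic function $h_0>0$ on $Y$, all the sets
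$\{R_{h_0}^K=h_0\}$, $K$ compact, are compact.
\end{description}
Here a single application of Lemma \ref{paste} gives \cite[Theorem 6]{HN}, and shows that
this condition is a special case of the first one.

\begin{theorem}\label{transient}
If {\rm(GTP)} is satisfied with $h_0$, then {\rm(AP)}, {\rm(\ref{union})},
{\rm(\ref{first})}, and {\rm(\ref{second})} hold, and
\begin{equation}\label{h0}
   J_x(Y)=\{\mu\in M_x(\P)\colon \supp\mu\mbox{ \rm compact},\ \mu(h_0)=h_0(x)\}.
\end{equation}
\end{theorem}

\begin{proof}
Let $K$ be compact and $\vp\in\K(Y)$, $1_K\le\vp\le1$. Then
$b:=R_{\vp h_0}-h_0\in\S(Y)\cap\C(Y)$, $b=0$ on $K$, and $b<0$ outside the compact set
$L:=\{R_{h_0}^{\supp\vp}=h_0\}$. Let $U$ be a bounded open neighborhood of $L$. Given
$u\in\S(U)\cap\C(U)$, we take $v$ and $c$ from Lemma \ref{paste} with $W=Y$. Since $v=u$
on $K$, this proves (AP), and Corollary \ref{ap} applies.

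Moreover, $v+ch_0\ge0$ outside a compact set, and hence $v+ch_0\in\S^+(Y)$. If $\mu$
belongs to the right side of (\ref{h0}) and $K=\{x\}\cup\supp\mu$, we therefore have
$$
   \mu(u)=\mu(v+ch_0)-ch_0(x)\le v(x)=u(x).
$$
So $\mu\in J_x(U)\subset J_x(Y)$. The other inclusion in (\ref{h0}) holds, since
$\pm h_0\in\S(Y)$.
\end{proof}

To conclude, let us note that the set $U$ in Proposition \ref{necessary} was not required
to be bounded. This yields a description of $\ext J_x(Y)$ which remains valid when
(\ref{union}) fails, as it may for the heat equation \cite[Example 5]{HN}. Indeed,
$J_x(Y)$ is the set of all compactly supported measures in $M_x(S(Y))$, which is a face
of $M_x(S(Y))$. So Proposition \ref{necessary}, with $U=Y$, and Proposition
\ref{sufficient} show that, without any further assumption on $Y$,
$$
   \ext J_x(Y)=\{\vx\}\cup\bigl(J_x(Y)\cap
   \{\vx^\vc\colon x\in V,\ V\mbox{ finely open $K_\sigma$-set}\}\bigr).
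$$

\end{document}
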